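\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xD}{\mathcal{D}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xM}{\mathcal{M}}
\newcommand{\xN}{\mathcal{N}}
\newcommand{\xT}{\mathcal{T}}
\newcommand{\xV}{\mathcal{V}}
\newcommand{\Fth}{\xF_{\m{th}}}
\newcommand{\Val}{\xV\m{al}}
\newcommand{\Var}{\xV\m{ar}}
\newcommand{\inter}[1]{[\![#1]\!]}
\newcommand{\CE}[4]{\Pi #1.\, #2 \approx #3~[#4]}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\cec}{\models_{\m{cec}}}
\newcommand{\CEC}{\mathbf{CEC}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Complete Proof Systems for Logically Constrained Equational Theories}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Equational logic and rewriting}
\keywords{constrained equation, logically constrained rewriting, completeness}
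\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Aoto, Nishida and Sch\"opf introduced validity of constrained equations over an underlying model, together with a sound calculus $\CEC_0$. They proved it complete for a single calculation step, conjectured completeness over finite models, and asked whether any sound and complete proof system exists. We settle the conjecture and the question. First, we show that $\CEC_0$ derives an equation with a satisfiable constraint exactly when it is valid over all extensions of the model that preserve valid constraints. It follows that $\CEC_0$ is complete for all theories if and only if every sort of the model is finite. Next, we prove a dichotomy for finite theories. Over each model, either one additional rule makes the calculus complete, or validity is $\Pi^0_2$-hard and no effective complete calculus exists. Finally, we give a calculus with finite derivations, whose side conditions include reachability and termination, that is sound and complete for finite theories over every model. It uses auxiliary sorts of integers and arrays, which are not needed for consistent theories over integer arithmetic.
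\end{abstract}

\section{Introduction}

In logically constrained term rewriting~\cite{KN13}, data such as integers or bit-vectors are supplied by a fixed \emph{underlying model} $\xM$, and rules are guarded by constraints evaluated in $\xM$. The equational logic of this formalism was developed by Aoto, Nishida and Sch\"opf~\cite{ANS24}. They call a \emph{constrained equation} (CE) $\CE{X}{s}{t}{\varphi}$ \emph{valid} if $s$ and $t$ become convertible whenever the variables in $X$ are replaced by values satisfying $\varphi$.

For consistent theories, they show that this coincides with truth in a class of algebras~\cite[Theorem~5.17]{ANS24}. A full counterpart of Birkhoff's theorem also needs a complete proof system. Their calculus $\CEC_0$ is sound, but its completeness is established only when every instance of the equation takes at most one calculation step, and hence uses no axiom of the theory~\cite[Theorem~4.10]{ANS24}. They leave open the cases of several calculation steps and of one rule step, propose a candidate for an underivable valid CE, and conjecture completeness over finite models. Their concluding question is whether validity has any sound and complete proof system.

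We resolve all of these points. Figure~\ref{fig:overview} summarizes the completeness results, and our contributions are the following.
\begin{enumerate}
\item We characterize derivability in $\CEC_0$ for arbitrary theories and models (Theorem~\ref{thm:char}). This proves the conjecture and its converse (Corollary~\ref{cor:finite}), and it shows that the proposed CE is indeed underivable. Completeness holds for any number of calculation steps and fails for a single rule step.
\item We extend $\CEC_0$ by a rule for existential witnesses to a calculus $\CEC_1$. For every model, either $\CEC_1$ is complete for finite theories or validity in some fixed finite theory is $\Pi^0_2$-hard (Theorem~\ref{thm:dich}). Thus, if any effective proof system is sound and complete, then $\CEC_1$ is one (Corollary~\ref{cor:effective}). The integers fall on the hard side.
\item We give a calculus $\CEC_2$, with rules for iteration and recursive definitions, which is sound and complete for finite theories on both sides of the dichotomy (Theorem~\ref{thm:complete}). Its derivations are finite, and its semantic side conditions concern built-in data only. By the previous item, these conditions cannot be effective in general.
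\end{enumerate}

\begin{figure}[t]
\centering
\begin{tabular}{llll}
theories & calculus & complete exactly when & \\ \hline
all & $\CEC_0$ & every sort of $\xM$ is finite & Cor.~\ref{cor:finite}\\
finite & $\CEC_0$ & $\xM$ is effectively compact, with term witnesses & Cor.~\ref{cor:cec0}\\
finite & $\CEC_1$ & $\xM$ is effectively compact & Thm.~\ref{thm:dich}\\
finite & $\CEC_2$ over $\xM^+$ & always & Thm.~\ref{thm:complete}
\end{tabular}
\caption{Completeness for theories over $\xM$. The model $\xM^+$ adds integers and arrays to $\xM$.}
\label{fig:overview}
\end{figure}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:cec0}, \ref{sec:cec1} and~\ref{sec:cec2} treat the three items in order. Section~\ref{sec:related} discusses related work and the origin of the techniques, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

This section collects what we need from~\cite{ANS24}. We use standard facts from term rewriting~\cite{BN98}, model theory~\cite{CK90} and computability theory~\cite{Rog67}, and write r.e.\ for recursively enumerable.

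Sorts are divided into theory sorts and term sorts, and the set $\xF$ of function symbols into theory symbols $\Fth$ and term symbols. Theory symbols involve theory sorts only. An \emph{underlying model} $\xM$ interprets the theory part, with non-empty carriers. Each of its elements is identified with a unique constant in a set $\Val\subseteq\Fth$ of \emph{values}. The sort $\m{Bool}$, the connectives, and an equality symbol for each theory sort are present and have their usual meaning. The set $\xV$ has countably infinitely many variables of each sort. The letters $X,Y,Z$ denote finite sets of variables of theory sorts.

A \emph{constraint over $X$} is a term of sort $\m{Bool}$ in $\xT(\Fth,X)$. We write $\inter{p}$ for the value of a ground theory term $p$. An \emph{$X$-assignment} is a substitution $\rho$ with domain $X$ that maps $X$ to values. It is a \emph{solution} of $\varphi$ if $\inter{\varphi\rho}=\m{true}$, and $\models\varphi$ means that all assignments are solutions.

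A CE $\CE{X}{s}{t}{\varphi}$ consists of a set $X$ of \emph{logical variables}, terms $s,t$ of equal sort and a constraint $\varphi$ over $X$. We omit $X=\varnothing$ and $\varphi=\m{true}$. A \emph{theory} over $\xM$ is a set $\xE$ of CEs. The relation $\leftrightarrow_\xE$ is the symmetric closure of the following steps:
\begin{itemize}
\item \emph{calculation steps} $C[f(c_1,\dots,c_n)]\to C[c_0]$, where $f\in\Fth\setminus\Val$, the $c_i$ are values and $c_0=\inter{f(c_1,\dots,c_n)}$;
\item \emph{rule steps} $C[\ell\sigma]\to C[r\sigma]$, where $(\CE{Y}{\ell}{r}{\psi})\in\xE$, $\sigma(Y)\subseteq\Val$ and $\inter{\psi\sigma}=\m{true}$.
\end{itemize}
It is closed under contexts and substitutions. A CE $e=(\CE{X}{s}{t}{\varphi})$ is \emph{valid}, written $\xE\cec e$, if $s\rho\conv_\xE t\rho$ for all $X$-assignments $\rho$ that solve $\varphi$. By closure under substitutions, this is the CE-validity of~\cite{ANS24}. A theory is \emph{consistent} if no two distinct values are convertible (cf.~\cite[Lemma~5.16]{ANS24}).

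An \emph{$\xE$-algebra} is an algebra for the whole signature, with non-empty carriers, that satisfies the identities $f(c_1,\dots,c_n)\approx c_0$ above and the identities $\ell\rho\approx r\rho$ for all members of $\xE$ and all solutions $\rho$ of their constraints. Since $\conv_\xE$ is ordinary convertibility for these identities, convertible terms are equal in every $\xE$-algebra, and $\xT(\xF,\xV)/{\conv_\xE}$ is an $\xE$-algebra.

\begin{definition}[$\CEC_0$~\cite{ANS24}]
We write $\xE\vdash_0 e$ if $e$ is derivable by the following rules, in which all expressions must be CEs.
\begin{description}
\item[Refl, Sym, Trans, Cong.] The usual rules of equational logic, with $X$ and $\varphi$ fixed.
\item[Rule.] Infer any member of $\xE$.
\item[Theory Instance.] From $\CE{Y}{s}{t}{\varphi}$ infer $\CE{X}{s\sigma}{t\sigma}{\varphi\sigma}$ if $\sigma(Y)\subseteq\xT(\Fth,X)$.
\item[General Instance.] From $\CE{X}{s}{t}{\varphi}$ infer $\CE{X}{s\sigma}{t\sigma}{\varphi}$ if $\sigma$ is the identity on $X$.
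\item[Weakening.] From $\CE{X}{s}{t}{\psi}$ infer $\CE{X}{s}{t}{\varphi}$ if $\models\varphi\Rightarrow\psi$.
\item[Split.] From $\CE{X}{s}{t}{\varphi}$ and $\CE{X}{s}{t}{\psi}$ infer $\CE{X}{s}{t}{\varphi\lor\psi}$.
\item[Axiom.] Infer $\CE{X}{s}{t}{\varphi}$ if $s,t\in\xT(\Fth,X)$ and $\models\varphi\Rightarrow s=t$.
\item[Abst.] From $\CE{X}{s\sigma}{t\sigma}{\varphi\sigma}$ infer $\CE{X}{s}{t}{\varphi}$ if $\Var(s,t)\subseteq X$, $\sigma(X)\subseteq\xT(\Fth,X)$ and $\models\varphi\Rightarrow\bigwedge_{x\in X}x=\sigma(x)$.
\item[Enlarge.] From $\CE{Y}{s}{t}{\varphi}$ infer $\CE{X}{s}{t}{\varphi}$ if $\Var(s,t)\cap(Y\setminus X)=\varnothing$.
\end{description}
\end{definition}

Over every underlying model, $\xE\vdash_0e$ implies $\xE\cec e$~\cite[Theorem~4.6]{ANS24}. We have made explicit three conditions on which that proof relies: sets of logical variables are finite, $s,t\in\xT(\Fth,X)$ in \textit{Axiom}, and $\Var(s,t)\subseteq X$ in \textit{Abst}. None of the derivations we construct uses \textit{Abst}.

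We call a calculus \emph{complete} for $\xE$ if it derives every valid CE \emph{whose constraint is satisfiable}. The same proviso occurs in~\cite[Theorem~4.10]{ANS24}, and $\CEC_0$ needs it. Indeed, if $\xE=\varnothing$ and two constants $\m{a},\m{b}$ are the only symbols of some term sort, then by induction all derivable CEs of that sort have identical sides. So $\m{a}\approx\m{b}~[\m{false}]$ is not derivable. The proviso disappears if CEs with unsatisfiable constraints are added as axioms.

Calculation steps act as implicit axioms, which the next definition takes into account.

\begin{definition}[finite theory, support]
A theory $\xE$ is a \emph{finite theory} if it has finitely many members and, in case $\Fth\setminus\Val$ is infinite, is consistent. A \emph{support} of $e=(\CE{X}{s}{t}{\varphi})$ is a finite set $G\subseteq\xF\setminus\Val$, containing the non-value symbols of $\xE$ and $e$, such that for every $X$-assignment $\rho$ with $s\rho\conv_\xE t\rho$ there is such a conversion within $\xT(G\cup\Val,\xV)$. The \emph{sorts of the support} are the finitely many sorts occurring in $G$, $\xE$ or $e$.
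\end{definition}

\begin{lemma}\label{lem:support}
In a finite theory, every CE has a support.
\end{lemma}
\begin{proof}
Let $G$ consist of the non-value symbols of $\xE$ and $e$, together with $\Fth\setminus\Val$ if that set is finite. Let $A$ be the quotient of $\xT(G\cup\Val,\xV)$ by convertibility within this set. Interpret the remaining term symbols in $A$ arbitrarily. If there are remaining theory symbols, then $\xE$ is consistent and distinct values have distinct classes. We interpret these symbols as in $\xM$ on classes of values, and arbitrarily elsewhere. Then $A$ is an $\xE$-algebra. If $s\rho\conv_\xE t\rho$, evaluating each variable by its own class shows that $s\rho$ and $t\rho$ have the same class.
\end{proof}

\section{Derivability in \texorpdfstring{$\CEC_0$}{CEC0}}
\label{sec:cec0}

In this section, we determine what $\CEC_0$ derives. The theory $\xE$ is arbitrary; it may be infinite or inconsistent.

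\subsection{Conversion Schemes and Faithful Extensions}

We begin with symbolic conversions that record the conditions under which they can be carried out.

\begin{definition}[scheme]
A \emph{$Z$-step} connects, in either direction,
\begin{enumerate}
\item $C[p]$ and $C[q]$, with \emph{guard} $p=q$, where $p,q\in\xT(\Fth,Z)$; or
\item $C[\ell\theta]$ and $C[r\theta]$, with \emph{guard} $\psi\theta$, where $(\CE{Y}{\ell}{r}{\psi})\in\xE$ and $\theta(Y)\subseteq\xT(\Fth,Z)$.
\end{enumerate}
A \emph{$Z$-scheme} from $s$ to $t$ is a finite sequence of $Z$-steps leading from $s$ to $t$. Its guard is the conjunction of the guards of its steps.
\end{definition}

\begin{lemma}\label{lem:scheme}
If a $Z$-scheme from $s$ to $t$ has guard $\gamma$, then $\xE\vdash_0\CE{Z}{s}{t}{\gamma}$.
\end{lemma}
\begin{proof}
For a step of the first kind, \textit{Axiom} gives $\CE{Z}{p}{q}{\gamma}$. For one of the second kind, \textit{Rule}, \textit{Theory Instance} and \textit{Weakening} give $\CE{Z}{\ell\theta}{r\theta}{\gamma}$. Add the contexts by \textit{Refl} and \textit{Cong}, and join the steps by \textit{Sym} and \textit{Trans}. The empty scheme is covered by \textit{Refl}.
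\end{proof}

\begin{definition}[faithful extension]
An underlying model $\xN$ is a \emph{faithful extension} of $\xM$ if its signature arises from that of $\xM$ by adding values only, and every constraint valid in $\xM$ is valid in $\xN$.
\end{definition}

Considering ground constraints shows that $\xM$ is then a substructure of $\xN$. Every elementary extension is faithful, once its new elements are named by values. A theory over $\xM$ is also a theory over $\xN$, where its logical variables range over more values. The symbol $\Fth$ continues to refer to $\xM$.

A conversion \emph{uses} a value if the value occurs in one of its terms or is substituted for a logical variable in one of its rule steps.

\begin{lemma}[lifting]\label{lem:lift}
Let $s,t$ be terms over $\xF$, let $\xN$ be a faithful extension of $\xM$ (possibly $\xM$ itself), and let $\rho$ be a $Z$-assignment in $\xN$. Consider a conversion $s\rho\conv_\xE t\rho$ over $\xN$. Suppose that each value $c$ it uses has a \emph{name} $c^\circ\in\xT(\Fth,Z)$ with $\inter{c^\circ\rho}=c$, where $c^\circ=c$ if $c$ occurs in $\xE$, $s$ or $t$.

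Then $\rho$ solves the guard of some $Z$-scheme from $s$ to $t$. The guard of each step has one of the forms
\[
x=c^\circ,\qquad f(c_1^\circ,\dots,c_n^\circ)=c_0^\circ,\qquad \psi\theta,
\]
where $x\in Z$, $f$ occurs in the conversion, $\psi$ is a constraint of $\xE$, and $\theta$ maps its variables to names.
\end{lemma}
\begin{proof}
Let $u^\circ$ result from $u$ by replacing each value with its name. A calculation step becomes a $Z$-step between $C^\circ[f(c_1^\circ,\dots,c_n^\circ)]$ and $C^\circ[c_0^\circ]$, whose guard is solved by $\rho$.

For a rule step with $\CE{Y}{\ell}{r}{\psi}$ and $\sigma$, put $\theta(y)=\sigma(y)^\circ$ for $y\in Y\cup\Var(\ell,r)$. The values in $\ell$ and $r$ are their own names, so $(\ell\sigma)^\circ=\ell\theta$ and $(r\sigma)^\circ=r\theta$. We obtain a $Z$-step with guard $\psi\theta$, and $\inter{\psi\theta\rho}=\inter{\psi\sigma}=\m{true}$.

This gives a scheme from $(s\rho)^\circ$ to $(t\rho)^\circ$. The term $(s\rho)^\circ$ is $s$ with every occurrence of a variable $x\in Z$ replaced by $\rho(x)^\circ$. It is therefore connected to $s$ by steps with guards $x=\rho(x)^\circ$, which $\rho$ solves. The same applies to $t$.
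\end{proof}

The next lemma provides extensions in which every value has a name.

\begin{lemma}\label{lem:generic}
Let $\Phi$ be a set of constraints over $X$, each finite subset of which has a common solution in $\xM$. Then there are a faithful extension $\xN$ and a common solution $\rho$ of $\Phi$ in $\xN$ such that every value of $\xN$ equals $\inter{p\rho}$ for some $p\in\xT(\Fth,X)$.
\end{lemma}
\begin{proof}
Let $\m{Sol}(\chi)$ be the set of $X$-assignments in $\xM$ that solve $\chi$. Choose an ultrafilter $U$ on the set of all $X$-assignments that contains $\m{Sol}(\chi)$ for every $\chi\in\Phi$. Define $p\equiv q$ by $\m{Sol}(p=q)\in U$. This is a congruence on $\xT(\Fth,X)$ that identifies no two distinct values. Let $\xN$ be the quotient, with a new value for each class that contains no old one.

A constraint $\chi$ is congruent to $\m{true}$ if $\m{Sol}(\chi)\in U$, and to $\m{false}$ otherwise. Hence $\m{Bool}$, the connectives and equality have their usual meaning in $\xN$. If $\chi(y_1,\dots,y_n)$ is valid in $\xM$, so is each instance $\chi(p_1,\dots,p_n)$ with $p_i\in\xT(\Fth,X)$, and thus $\chi$ is valid in $\xN$. Finally, let $\rho$ map each $x\in X$ to its class. Then $\inter{p\rho}$ is the class of $p$, which gives both claims about $\rho$.
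\end{proof}

\subsection{Characterization of Derivability}

\begin{theorem}[derivability in $\CEC_0$]\label{thm:char}
Let $e=(\CE{X}{s}{t}{\varphi})$ with $\varphi$ satisfiable. The following are equivalent:
\begin{enumerate}
\item $\xE\vdash_0e$;
\item $\xE\cec e$ holds over every faithful extension of $\xM$;
\item there are finitely many $X$-schemes from $s$ to $t$ whose guards satisfy $\models\varphi\Rightarrow\gamma_1\lor\dots\lor\gamma_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1${}\Rightarrow{}$2) Every side condition of $\CEC_0$ is syntactic or asserts that a constraint is valid. So a derivation over $\xM$ is also a derivation over any faithful extension, where soundness applies.

(2${}\Rightarrow{}$3) Let $\Phi$ consist of $\varphi$ and the negated guards of all $X$-schemes from $s$ to $t$. If item~3 fails, Lemma~\ref{lem:generic} applies to $\Phi$ and gives $\xN$ and $\rho$. By item~2, we have $s\rho\conv_\xE t\rho$ over $\xN$. Name each old value by itself and each new value by a term from Lemma~\ref{lem:generic}. By Lemma~\ref{lem:lift}, $\rho$ solves the guard of an $X$-scheme from $s$ to $t$. This contradicts the fact that $\rho$ solves $\Phi$.

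(3${}\Rightarrow{}$1) We have $n\geq1$ because $\varphi$ is satisfiable. Use Lemma~\ref{lem:scheme}, \textit{Split} and \textit{Weakening}.
\end{proof}

Consequently, $\CEC_0$ is as strong as a calculus of its kind can be. If a calculus is sound over all models and its derivations remain correct over faithful extensions, then every CE with a satisfiable constraint that it derives is derivable in $\CEC_0$.

We now obtain the conjecture of~\cite[Remark~4.14]{ANS24}, together with its converse.

\begin{corollary}[finite models]\label{cor:finite}
The following are equivalent:
\begin{enumerate}
\item every sort of $\xM$ is finite;
\item $\CEC_0$ is complete for all theories over $\xM$;
\item some calculus in which each derivation uses only finitely many members of the theory is sound and complete for all theories over $\xM$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1${}\Rightarrow{}$2) For each sort, the constraint $x=c_1\lor\dots\lor x=c_n$ listing its values is valid. Hence $\xM$ is its only faithful extension, and Theorem~\ref{thm:char} applies. The implication (2${}\Rightarrow{}$3) is clear.

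(3${}\Rightarrow{}$1) Suppose that $\tau$ is an infinite sort, and let $\xE$ consist of $\m{p}(c)\approx\m{true}$ for all values $c$ of sort $\tau$. Then $\Pi\{x\}.\,\m{p}(x)\approx\m{true}$ is valid. It is invalid in each finite subset of $\xE$, since $\m{p}$ can be interpreted in $\xM$ as true on just the values listed there.
\end{proof}

The remaining questions of~\cite[Section~4.2]{ANS24} can be answered as well.

\begin{proposition}[calculation steps]
Let $\varphi$ be satisfiable. If $s\rho$ and $t\rho$ are convertible by calculation steps for every $X$-assignment $\rho$ solving $\varphi$, then $\xE\vdash_0\CE{X}{s}{t}{\varphi}$.
\end{proposition}
\begin{proof}
Write $s=C[p_1,\dots,p_n]$ and $t=C'[q_1,\dots,q_m]$, displaying the maximal subterms that lie in $\xT(\Fth,X)$. The contexts contain no values. Calculation is terminating and confluent, and the normal forms of $s\rho$ and $t\rho$ are $C[\inter{p_1\rho},\dots,\inter{p_n\rho}]$ and $C'[\inter{q_1\rho},\dots,\inter{q_m\rho}]$. They coincide for every solution $\rho$, and there is at least one. Hence $C=C'$ and $\models\varphi\Rightarrow p_i=q_i$ for all $i$. Apply \textit{Axiom}, \textit{Refl} and \textit{Cong}.
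\end{proof}

\begin{example}\label{ex:nneg}
Over the integers, \cite[Example~4.11]{ANS24} considers the theory
\[
\CE{\{x\}}{\m{nneg}(x)}{\m{true}}{x=0},\qquad
\CE{\{x,y\}}{\m{nneg}(x)}{\m{nneg}(y)}{x+1=y}
\]
and suggests that the valid CE $\CE{\{x\}}{\m{nneg}(x)}{\m{true}}{x\geq0}$ is underivable. To prove this, take an elementary extension $\xN$ with an element above all integers. Interpreting $\m{nneg}$ as true exactly on the standard integers gives an $\xE$-algebra over $\xN$ that refutes the CE. Now apply Theorem~\ref{thm:char}.
\end{example}

Let $\psi$ be a constraint over $X\uplus Y$. \emph{Term witnesses} for the sentence $\forall X\exists Y.\,\psi$ are finitely many substitutions $\theta_i\colon Y\to\xT(\Fth,X)$ with $\models\bigvee_i\psi\theta_i$. With $\vec x$ listing $X$ and $\m{p}$ a term symbol, put
\[
\xE_\psi=\{\,\CE{(X\cup Y)}{\m{p}(\vec x)}{\m{true}}{\psi}\,\},\qquad
e_\psi=(\Pi X.\,\m{p}(\vec x)\approx\m{true}).
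\]

\begin{lemma}\label{lem:witness}
The theory $\xE_\psi$ is consistent, and $\xE_\psi\cec e_\psi$ if and only if $\xM$ satisfies $\forall X\exists Y.\,\psi$. If $\xE_\psi\vdash_0e_\psi$, then this sentence has term witnesses.
\end{lemma}
\begin{proof}
Interpreting $\m{p}$ in $\xM$ by $\exists Y.\,\psi$ gives an $\xE_\psi$-algebra. This shows consistency and the only-if part. If the sentence is true, each instance of $e_\psi$ is a single rule step. If there are no term witnesses, apply Lemma~\ref{lem:generic} to the set of all $\neg\psi\theta$ with $\theta\colon Y\to\xT(\Fth,X)$. The sentence is false in the resulting model $\xN$. So $e_\psi$ is invalid over $\xN$, and underivable by Theorem~\ref{thm:char}.
\end{proof}

\begin{example}
Take the integers with $+$, $-$ and $<$, and let $\psi$ be $x=y+y\lor x=y+y+1$. The sentence $\forall x\exists y.\,\psi$ is true. An integer term in $x$ denotes a function $kx+l$ with $k,l\in\mathbb{Z}$, which agrees with $\lfloor x/2\rfloor$ for only finitely many $x$. So there are no term witnesses, and $\CEC_0$ is incomplete already for a single rule step.
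\end{example}

\section{Effective Proof Systems for Finite Theories}
\label{sec:cec1}

The proof that finiteness is necessary in Corollary~\ref{cor:finite} uses an infinite theory. In this section, we turn to finite theories and determine the models over which they have an effective complete calculus.

\subsection{The System \texorpdfstring{$\CEC_1$}{CEC1} and Effective Compactness}

\begin{definition}[$\CEC_1$]
The system $\CEC_1$ extends $\CEC_0$ by the following rule.
\begin{description}
\item[Witness.] From $\CE{(X\uplus Y)}{s}{t}{\psi}$ infer $\CE{X}{s}{t}{\varphi}$ if $Y\cap\Var(s,t)=\varnothing$ and $\xM$ satisfies $\forall X\exists Y.\,(\varphi\Rightarrow\psi)$.
\end{description}
\end{definition}

The rule is sound, because every solution of $\varphi$ extends to a solution of $\psi$ that gives the same instances of $s$ and $t$.

\begin{definition}[effective compactness]
A set $\Psi$ of constraints, possibly with variables outside $X$, \emph{covers} an $X$-assignment $\rho$ if $\psi\rho$ is satisfiable for some $\psi\in\Psi$. It is an \emph{$X$-cover} if it covers all $X$-assignments. It is \emph{effective} if it is r.e.\ and only finitely many symbols, values included, occur in it. The model $\xM$ is \emph{effectively compact} if, for every $X$, each effective $X$-cover contains a finite $X$-cover.
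\end{definition}

The next two lemmas translate between finite theories and effective sets of constraints.

\begin{lemma}\label{lem:enum}
Let $\xE$ be a finite theory and $\CE{X}{s}{t}{\varphi}$ a CE. There is an effective set $\Gamma$ that covers every $X$-assignment $\rho$ with $s\rho\conv_\xE t\rho$, and each of whose members is the guard of a $Z$-scheme from $s$ to $t$ for some $Z\supseteq X$ with $Z\cap\Var(s,t)\subseteq X$.
\end{lemma}
\begin{proof}
Take a support $G$ by Lemma~\ref{lem:support}. Let $\Gamma$ consist of the guards of all such schemes whose terms and substitutions are built from $G$, the values in $\xE,s,t$, and variables of the sorts of the support. Being a scheme is a syntactic property, so $\Gamma$ is effective.

Given $\rho$, take a conversion within $\xT(G\cup\Val,\xV)$. Name the values in $\xE,s,t$ by themselves, and every other value used by a fresh variable. Extend $\rho$ to these variables accordingly. The scheme constructed in Lemma~\ref{lem:lift} has its guard in $\Gamma$, so $\Gamma$ covers $\rho$.
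\end{proof}

\begin{lemma}\label{lem:rep}
Fix $X$, and let $\Psi_0,\Psi_1,\dots$ be uniformly r.e.\ sets of constraints built from one finite subset of $\Fth$. There are a finite consistent theory $\xE$ and a computable sequence of CEs $e_m$ with constraint $\m{true}$ such that, for every faithful extension $\xN$ of $\xM$, we have $\xE\cec e_m$ over $\xN$ if and only if $\Psi_m$ is an $X$-cover in $\xN$.
\end{lemma}
\begin{proof}
We may assume $\m{false}\in\Psi_m$ for all $m$. Let $f_1,\dots,f_k$ be the symbols involved, and $S$ the finite set of sorts occurring in them or in $X$. For each $\tau\in S$, enumerate the variables of sort $\tau$ as $v^\tau_0,v^\tau_1,\dots$, starting with those in $X$. For a standard numbering of terms, there are primitive recursive functions $\m{g}$, $\m{hd}_\tau$ and $\m{arg}_i$ with these properties:
\begin{itemize}
\item The numbers $\m{g}(m,n)$, for $n\in\mathbb{N}$, are exactly the codes of the members of $\Psi_m$.
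\item If $n$ codes a term $f_j(t_1,\dots,t_l)$ of sort $\tau$, then $\m{hd}_\tau(n)=j$, and $\m{arg}_i(n)<n$ codes $t_i$. Otherwise $\m{hd}_\tau(n)=0$.
\item If $n$ codes $v^\tau_i$, then $\m{arg}_0(n)=i$.
\end{itemize}
Introduce a term sort of unary numerals $\underline{n}$ and, for each $\tau\in S$, a term sort of lists with constructors $\m{nil}$ and $\m{cons}$. Let $\vec L=(L_\tau)_{\tau\in S}$ be list variables and let $\vec x$ list $X$. We write $\vec x\cdot\vec L$ for the result of prefixing to each $L_\tau$ the variables in $X$ of sort $\tau$, in order.

The theory $\xE$ consists of the primitive recursive defining equations of the above functions on numerals, and the following equations. None has logical variables.
\begin{align*}
\m{nth}_\tau(\underline0,\m{cons}(y,L_\tau))&\approx y\\
\m{nth}_\tau(\m{succ}(n),\m{cons}(y,L_\tau))&\approx\m{nth}_\tau(n,L_\tau)\\
\m{ev}_\tau(n,\vec L)&\approx\m{case}_\tau(\m{hd}_\tau(n),n,\vec L)\\
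\m{case}_\tau(\underline0,n,\vec L)&\approx\m{nth}_\tau(\m{arg}_0(n),L_\tau)\\
\m{case}_\tau(\underline j,n,\vec L)&\approx f_j(\m{ev}_{\tau_1}(\m{arg}_1(n),\vec L),\dots,\m{ev}_{\tau_l}(\m{arg}_l(n),\vec L))\\
\m{or}(\m{true},b)&\approx\m{true}\\
\m{acc}(m,\vec x)&\approx\m{or}(\m{ev}_{\m{Bool}}(\m{g}(m,n),\vec x\cdot\vec L),\m{acc}(m,\vec x))
\end{align*}
The fifth equation is included for each $f_j\colon\tau_1\times\dots\times\tau_l\to\tau$. Let $e_m$ be $\Pi X.\,\m{acc}(\underline m,\vec x)\approx\m{true}$. We show that, over $\xN$, we have $\m{acc}(\underline m,\vec x\rho)\conv_\xE\m{true}$ if and only if $\Psi_m$ covers $\rho$.

Suppose that $\rho$ extends to a solution of the constraint with code $\m{g}(m,n)$. Instantiate the last equation with $\underline m$, $\underline n$ and lists of values such that $\vec x\rho\cdot\vec L$ records this solution. By induction on the subterms of the constraint, the corresponding calls of $\m{ev}$ convert to their values. So the right-hand side converts to $\m{true}$.

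For the converse, expand $\xN$ by the natural numbers and finite lists. Give the arithmetic symbols and $\m{nth}_\tau$ their intended meaning, with a default value for positions outside the list. Define $\m{ev}_\tau$ by course-of-values recursion on $n$, and then $\m{case}_\tau$ by its equations, arbitrarily where none applies. Interpret $\m{or}$ as disjunction, and let $\m{acc}(m,\vec x\rho)$ be true exactly when $\Psi_m$ covers $\rho$. The last equation holds: if the first argument of $\m{or}$ is true, then the lists describe a solution of a member of $\Psi_m$ that extends $\rho$. The other equations hold by construction. This $\xE$-algebra proves the converse. It keeps values distinct, so it also proves consistency.
\end{proof}

\subsection{The Dichotomy}

\begin{theorem}[dichotomy]\label{thm:dich}
Let $\xM$ be any underlying model.
\begin{enumerate}
\item If $\xM$ is effectively compact, then $\CEC_1$ is complete for every finite theory over $\xM$.
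\item Otherwise, there is a finite consistent theory $\xE$ over $\xM$ for which $\CEC_1$ is incomplete. Moreover, $\{m\mid\xE\cec e_m\}$ is $\Pi^0_2$-complete for a computable sequence of CEs $e_m$ with constraint $\m{true}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $\CE{X}{s}{t}{\varphi}$ be valid with $\varphi$ satisfiable, and take $\Gamma$ from Lemma~\ref{lem:enum}. Then $\Gamma\cup\{\neg\varphi\}$ is an effective $X$-cover. So finitely many $\gamma_1,\dots,\gamma_n\in\Gamma$ cover all solutions of $\varphi$, and $n\geq1$. Let $\gamma_i$ be the guard of a $Z_i$-scheme as in that lemma, and put $Z=\bigcup_iZ_i$. Lemma~\ref{lem:scheme}, \textit{Enlarge} and \textit{Split} give $\CE{Z}{s}{t}{\gamma_1\lor\dots\lor\gamma_n}$. One application of \textit{Witness} completes the derivation.

2. Let $\psi_0,\psi_1,\dots$ be a computable enumeration of an effective $X$-cover that contains no finite one. Let $W_m$ be the $m$-th r.e.\ set, and apply Lemma~\ref{lem:rep} to
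\[
\Psi_m=\{\psi_i\mid W_m\text{ has more than }i\text{ elements}\}.
\]
Then $e_m$ is valid over $\xM$ if and only if $W_m$ is infinite. This property of $m$ is $\Pi^0_2$-complete~\cite{Rog67}.

Fix $m$ with $W_m$ infinite. By the compactness theorem, some elementary extension $\xN$ of $\xM$ has an $X$-assignment that $\Psi_m$ does not cover. Thus $e_m$ is invalid over $\xN$. The semantic side conditions of $\CEC_1$ are first-order sentences, so a derivation of $e_m$ over $\xM$ would also be one over $\xN$. This contradicts soundness.
\end{proof}

\begin{corollary}[effective proof systems]\label{cor:effective}
Suppose that the signature of $\xM$ is effectively presented. The following are equivalent:
\begin{enumerate}
\item some r.e.\ derivability relation is sound and complete for the finite theories over $\xM$;
\item $\xM$ is effectively compact and its true $\forall\exists$-sentences form an r.e.\ set;
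\item derivability from finitely many CEs in $\CEC_1$ is r.e., and $\CEC_1$ is complete for the finite theories over $\xM$.
\end{enumerate}
\end{corollary}
\begin{proof}
A $\Pi^0_2$-complete set is not r.e., so item~1 implies item~2 by Theorem~\ref{thm:dich} and Lemma~\ref{lem:witness}. Under item~2, all side conditions of $\CEC_1$ are r.e., and Theorem~\ref{thm:dich} gives item~3. Item~3 implies item~1 by soundness.
\end{proof}

\begin{corollary}\label{cor:cec0}
$\CEC_0$ is complete for all finite theories over $\xM$ if and only if $\xM$ is effectively compact and each of its true $\forall\exists$-sentences has term witnesses.
\end{corollary}
\begin{proof}
Both conditions are necessary, by Theorem~\ref{thm:dich} and Lemma~\ref{lem:witness}. For sufficiency, we eliminate \textit{Witness}. Term witnesses $\theta_i$ for its side condition satisfy $\models\varphi\Rightarrow\bigvee_i\psi\theta_i$ and leave $s,t$ unchanged. \textit{Theory Instance} yields $\CE{X}{s}{t}{\psi\theta_i}$ from the premise, and \textit{Split} and \textit{Weakening} give the conclusion.
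\end{proof}

\begin{example}
A model that is $\omega$-saturated in the language of its non-value symbols is effectively compact. Indeed, if an effective set contains no finite $X$-cover, then not being covered by it is a finitely satisfiable type with finitely many parameters, and so is realized. Hence $\CEC_1$ is complete for finite theories over $(\mathbb{Q},<)$ and over the field $\mathbb{C}$. Over $(\mathbb{Q},<)$, the system $\CEC_0$ is incomplete, since $\forall x\exists y.\,x<y$ has no term witnesses.
\end{example}

\begin{example}
Over $\mathbb{Z}$, $\mathbb{Q}$ or $\mathbb{R}$ with at least $+$ and $<$, the constraints $x<1+\dots+1$ form an effective cover that contains no finite one. So no effective calculus is sound and complete. Over linear or non-linear integer arithmetic, validity in finite theories is $\Pi^0_2$-complete. The upper bound holds because validity asserts, for each solution, the existence of a conversion, which can be checked.

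Over $(\mathbb{R},+,<)$, validity is even $\Pi^1_1$-hard. Take uniformly computable trees $T_m$ of sequences of positive integers such that having no infinite branch is a $\Pi^1_1$-complete property of $m$~\cite{Rog67}. The irrationals in $(0,1)$ whose continued fraction begins with a sequence $w$ are those of an interval $I_w$ with rational endpoints. Let $\Psi_m$ consist of $x<0$, $1<x$, all $x=q$ for rational $q\in[0,1]$, and all $x\in I_w$ for $w\notin T_m$. After clearing denominators, the only values needed are $0$ and $1$. The set $\Psi_m$ is an $\{x\}$-cover exactly when $T_m$ has no infinite branch, and Lemma~\ref{lem:rep} applies.
\end{example}

\section{A Complete Proof System for Arbitrary Models}
\label{sec:cec2}

With infinite derivations, completeness is easy. Add to $\CEC_0$ the sound rule that infers $\CE{X}{s}{t}{\varphi}$ from all $s\rho\approx t\rho$ with $\rho$ a solution of $\varphi$. If the conclusion is valid, each premise is derivable by Lemmas~\ref{lem:lift} and~\ref{lem:scheme} with $Z=\varnothing$, followed by \textit{Weakening}. Corollary~\ref{cor:finite} shows that infinite theories over infinite sorts require infinite derivations. In this section, we show that finite theories do not.

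\subsection{The System \texorpdfstring{$\CEC_2$}{CEC2} and Its Soundness}

Fix a set $P$ of theory sorts, called \emph{index sorts}. A theory \emph{separates} $P$ if no two distinct values of an index sort are convertible. A consistent theory separates every $P$.

\begin{definition}[recursive definition]\label{def:rec}
Take finitely many new term symbols. The arguments of each are divided into \emph{indices}, whose sorts lie in $P$, and \emph{parameters}, and we write $d(\vec p;\vec u)$. A finite set $\xD$ of CEs is a \emph{recursive definition} of these symbols if the following hold.
\begin{enumerate}
\item Each member has the form $\CE{Y}{d(\vec x;\vec z)}{r}{\chi}$ with $d$ new. Here $\vec x,\vec z$ are distinct variables, $\vec x$ lies in $Y$, $\vec z$ lies outside $Y$, and $\Var(r)\subseteq Y\cup\{\vec z\}$. All indices of new symbols in $r$ belong to $\xT(\Fth,Y)$.
\item For each $d$ and each tuple $\vec a$ of values, there is at most one pair of a member for $d$ and a $Y$-assignment $\rho$ solving its constraint with $\vec x\rho=\vec a$.
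\item The \emph{call relation} is terminating. For each pair as in item~2, it leads from $(d,\vec a)$ to $(d',\inter{\vec p\rho})$ for all subterms $d'(\vec p;\vec u)$ of $r$ with $d'$ new.
\end{enumerate}
\end{definition}

For the second rule, let $\psi$ be a constraint over $Z$, and let $\vec y,\vec y'$ be disjoint lists of distinct variables of $Z$ with matching sorts. They define a transition relation on tuples of values: $\vec y\delta\to_\psi\vec y'\delta$ for each $Z$-assignment $\delta$ solving $\psi$. For a term $u$, we abbreviate $u\{\vec y\mapsto\vec p\}$ to $u(\vec p)$.

\begin{definition}[$\CEC_2$]
The system $\CEC_2$, with derivability $\vdash_2$, extends $\CEC_0$ by the following rules.
\begin{description}
\item[Define.] From $\xE\cup\xD\vdash_2e$ infer $\xE\vdash_2e$ if $\xD$ is a recursive definition of symbols that occur neither in $\xE$ nor in $e$.
\item[Iterate.] From $\CE{Z}{u(\vec y)}{u(\vec y')}{\psi}$ infer $\CE{X}{u(\vec p)}{u(\vec q)}{\varphi}$ if $\Var(u)\cap Z\subseteq\{\vec y\}$, the terms $\vec p,\vec q$ lie in $\xT(\Fth,X)$, and $\inter{\vec p\rho}\to_\psi^*\inter{\vec q\rho}$ for every $X$-assignment $\rho$ solving $\varphi$.
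\end{description}
\end{definition}

\begin{example}
Applied to the second axiom of Example~\ref{ex:nneg}, \textit{Iterate} gives $\CE{\{x\}}{\m{nneg}(0)}{\m{nneg}(x)}{x\geq0}$, because every $x\geq0$ is reached from $0$ by increments. Together with the first axiom, this yields the CE that $\CEC_0$ cannot derive.
\end{example}

\begin{lemma}[soundness]\label{lem:sound}
If $\xE$ separates $P$ and $\xE\vdash_2e$, then $\xE\cec e$.
\end{lemma}
\begin{proof}
We use induction on the derivation, for all $\xE$ simultaneously, and consider the two new rules.

For \textit{Iterate}, validity of the premise gives $u(\vec b)\conv_\xE u(\vec b')$ whenever $\vec b\to_\psi\vec b'$. Hence $u(\inter{\vec p\rho})\conv_\xE u(\inter{\vec q\rho})$ for every solution $\rho$ of $\varphi$. Applying $\rho$ and adding calculation steps gives $u(\vec p)\rho\conv_\xE u(\vec q)\rho$.

For \textit{Define}, let $A$ be the algebra of terms without the new symbols modulo $\conv_\xE$. We define functions $d_{\vec a}$ on $A$ by recursion along the call relation. If there is a pair as in Definition~\ref{def:rec}(2), then $d_{\vec a}$ is the function of $\vec z$ given by $r\rho$, reading each $d'(\vec p\rho;\cdot)$ as $d'_{\inter{\vec p\rho}}$. Otherwise $d_{\vec a}$ is arbitrary. Interpret $d$ by $d_{\vec a}$ when its indices are the classes of the values $\vec a$, and arbitrarily elsewhere. This is unambiguous because $\xE$ separates $P$, and it makes $A$ an $(\xE\cup\xD)$-algebra.

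So terms without new symbols that are convertible in $\xE\cup\xD$ are convertible in $\xE$. In particular, $\xE\cup\xD$ separates $P$. By the induction hypothesis, $e$ is valid in $\xE\cup\xD$, and hence in $\xE$.
\end{proof}

\subsection{Completeness}

Until Theorem~\ref{thm:complete}, we assume that $\xM$ has an index sort $\m{Idx}$ interpreted as $\mathbb{Z}$ with $+$, $-$ and $<$. The proof has two parts. First, $\CEC_2$ handles conversions of any length, provided that their terms have bounded size, where a value has size~$1$. Second, a recursive definition lets us replace arbitrary conversions by such bounded ones.

\begin{lemma}\label{lem:bounded}
Let $\xE$ be a finite set of CEs and $e=(\CE{X}{s}{t}{\varphi})$. Let $G\subseteq\xF\setminus\Val$ be finite, $\vec z$ a list of variables outside $X$, and $K\in\mathbb{N}$. Let $B$ be the set of terms in $\xT(G\cup\Val,\{\vec z\})$ that have the sort of $s$ and size at most $K$. Suppose that $s\rho,t\rho\in B$ for all $X$-assignments $\rho$, and that they are convertible within $B$ whenever $\rho$ solves $\varphi$. Then $\xE\vdash_2e$.
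\end{lemma}
\begin{proof}
Replacing the occurrences of values by distinct variables leaves only finitely many shapes of terms in $B$. So there are a list $\vec y$ of fresh variables and terms $u_1,\dots,u_m\in\xT(G,\{\vec y,\vec z\})$ such that $B$ consists of the terms $u_j(\vec b)$ with $\vec b$ a tuple of values. Moreover, $s=u_{j_s}(\vec p)$ and $t=u_{j_t}(\vec q)$ for some $j_s,j_t$ and lists $\vec p,\vec q$ over $X\cup\Val$. The CEs
\[
\CE{\{i\}}{\m{sel}(i;\vec y,\vec z)}{u_j}{i=j}\qquad(1\leq j\leq m)
\]
form a recursive definition $\xD$ without calls. We work in $\xE\cup\xD$, and put $u=\m{sel}(i;\vec y,\vec z)$ and $u'=\m{sel}(i';\vec y',\vec z)$ with $i,i',\vec y'$ fresh.

Call $(j,\vec b)$ and $(j',\vec b')$ \emph{adjacent} if $u_j(\vec b)$ and $u_{j'}(\vec b')$ are equal or related by $\leftrightarrow_\xE$. In that case, $\m{sel}(j;\vec b,\vec z)$ and $\m{sel}(j';\vec b',\vec z)$ are connected through these two terms in at most three steps. Such a conversion uses a bounded number of values, from finitely many sorts. Fix a finite set $W$ of fresh variables that suffices to name the values of any one of these conversions, and put $Z=\{i,\vec y,i',\vec y'\}\cup W$.

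For each adjacent pair, Lemma~\ref{lem:lift} gives a $Z$-scheme from $u$ to $u'$ whose guard has a solution mapping $(i,\vec y,i',\vec y')$ to $(j,\vec b,j',\vec b')$. All names are members of $W$ or values occurring in $\xE\cup\xD$. Hence the guards of the steps come from one finite set. Up to order and repetition of conjuncts, only finitely many guards of schemes therefore arise. Let $\psi$ be the disjunction of one representative of each. Lemma~\ref{lem:scheme} and \textit{Split} derive $\CE{Z}{u}{u'}{\psi}$, and $\to_\psi$ contains all adjacent pairs.

By assumption, $(j_s,\vec p\rho)\to_\psi^*(j_t,\vec q\rho)$ for every solution $\rho$ of $\varphi$. So \textit{Iterate} gives
\[
\CE{X}{\m{sel}(j_s;\vec p,\vec z)}{\m{sel}(j_t;\vec q,\vec z)}{\varphi}.
\]
Its two sides are connected to $s$ and $t$ by $X$-steps with the valid guards $j_s=j_s$ and $j_t=j_t$. Lemma~\ref{lem:scheme}, \textit{Weakening} and \textit{Trans} yield $\xE\cup\xD\vdash_2e$, and \textit{Define} removes $\xD$.
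\end{proof}

To code terms by integers, we need to refer to values by integers.

\begin{definition}[indexed sort]
A theory sort $\tau$ is \emph{indexed} if there is a constraint $\beta_\tau(\vec w,i,v)$, with $\vec w$ of index sorts, $i$ of sort $\m{Idx}$ and $v$ of sort $\tau$, such that:
\begin{enumerate}
\item for all values of $\vec w$ and $i$, at most one $v$ satisfies $\beta_\tau$;
\item for every finite set of values of sort $\tau$, the values of $\vec w$ can be chosen so that each $v$ in the set satisfies $\beta_\tau(\vec w,i,v)$ for some $i$.
\end{enumerate}
\end{definition}

The sort $\m{Idx}$ is indexed by $v=i$, and a finite sort with values $c_1,\dots,c_n$ by $\bigvee_j(i=j\land v=c_j)$. In both cases, $\vec w$ is empty.

\begin{lemma}\label{lem:compress}
Let $\xE$ be a finite set of CEs, and let $e=(\CE{X}{s}{t}{\varphi})$ be valid and have a support $G$ all of whose theory sorts are indexed. Then $\xE\vdash_2e$.
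\end{lemma}
\begin{proof}
Let $S$ be the set of sorts of the support, and $\tau_0$ the sort of $s$. Let $\vec z$ be a list of variables outside $X$ that contains $\Var(s,t)\setminus X$ and a variable of each sort in $S$. By closure under substitutions, the conversions $s\rho\conv_\xE t\rho$ can be taken within $\xT(G\cup\Val,\{\vec z\})$. Let $\vec w$ be the concatenation of disjoint copies of the lists belonging to the constraints $\beta_\tau$, and let $\alpha\geq2$ bound the arities in $G$.

\emph{A counter.} For a tuple $\kappa=(b,k_0,\dots,k_\alpha)$ of integers, define its successor as follows. If $k_j<b$ for some $j$, take the least such $j$, increment $k_j$ and reset $k_0,\dots,k_{j-1}$ to $0$. Otherwise, increment $b$ and reset all $k_j$ to $0$. The graph of this function is given by a constraint $\m{next}(\kappa,\kappa')$.

Let $\m{tup}(n)$ be the part $(k_0,\dots,k_\alpha)$ after $n$ steps from $\vec0$. For each $b\geq0$, the counter runs through $\{0,\dots,b\}^{\alpha+1}$. So $\m{tup}\colon\mathbb{N}\to\mathbb{N}^{\alpha+1}$ is surjective. We have $\m{tup}(0)=\m{tup}(1)=\vec0$, and a step increases each entry by at most one. So for $n\geq1$, all entries of $\m{tup}(n)$ are less than $n$.

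\emph{The definition.} Assign distinct positive integers as labels to the variables in $\vec z$, the symbols $f\in G$, the pairs $(f,j)$ with $j$ an argument position of $f$, and two tokens $\m{val}$ and $\m{hole}$. We write $\#a$ for the label of $a$.

For each $\tau\in S$, introduce $\m{dec}_\tau(n,\vec w;\vec z)$ of sort $\tau$, and $\m{plug}_\tau(n,\vec w;h,\vec z)$ of sort $\tau_0$ with $h$ of sort $\tau$. Each of these symbols $d$ has a companion $d'$ with additional indices $\kappa$. We suppress $\vec w$ and $\vec z$, which are always passed on unchanged. The set $\xD$ contains, for each $d$, the CEs
\[
d(n)\approx d'(n,\vec0)~[n\geq0],\qquad
d'(n,\kappa)\approx d'(n-1,\kappa')~[n>0\land\m{next}(\kappa,\kappa')],
\]
where $h$ is passed on as well if $d$ is $\m{plug}_\tau$. It also contains the following CEs, each with the additional conjunct $n=0$:
\begin{align*}
\m{dec}'_\tau(n,\kappa)&\approx z&&[k_0=\#z]\\
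\m{dec}'_\tau(n,\kappa)&\approx v&&[k_0=\#\m{val}\land\beta_\tau(\vec w,k_1-k_2,v)]\\
\m{dec}'_\tau(n,\kappa)&\approx f(D_1,\dots,D_l)&&[k_0=\#f]\\
\m{plug}'_{\tau_0}(n,\kappa;h)&\approx h&&[k_0=\#\m{hole}]\\
\m{plug}'_{\tau_j}(n,\kappa;h)&\approx\m{plug}_\tau(k_j;f(D_1,\dots,h,\dots,D_l))&&[k_0=\#(f,j)]
\end{align*}
Here $z$ ranges over the members of $\vec z$ of sort $\tau$, the second line is present for theory sorts $\tau$, and $f\colon\tau_1\times\dots\times\tau_l\to\tau$ ranges over $G$. The term $D_i$ is $\m{dec}_{\tau_i}(k_i)$, and in the last line $h$ replaces $D_j$. The logical variables of each CE are all its variables other than $\vec z$ and $h$.

We check Definition~\ref{def:rec}. Item~1 is clear. Item~2 holds because the cases exclude each other and determine $\kappa'$ and $v$. For item~3, a chain of primed calls is finite, as $n$ decreases to $0$. An unprimed call with $n\leq0$ leads to no further unprimed call, since $0$ is not a label. If $n>0$, the next unprimed calls have an entry of $\m{tup}(n)$ as first index, and this is less than $n$.

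\emph{Codes.} Fix a solution $\rho$ of $\varphi$ and a conversion $s\rho\conv_\xE t\rho$ as above. Choose values for $\vec w$ such that each value $c$ occurring in the conversion satisfies $\beta_\tau(\vec w,i_c-j_c,c)$ for some $i_c,j_c\in\mathbb{N}$. Consider terms, and contexts of sort $\tau_0$, built from $G$, $\vec z$ and these values. Recursively, let the code $\code{a}$ of such an object be the least $n$ for which $\m{tup}(n)$ is the following tuple, padded with zeros:
\[
\begin{array}{l@{\qquad}l}
a&\m{tup}(\code{a})\\\hline
z&(\#z)\\
c&(\#\m{val},i_c,j_c)\\
f(u_1,\dots,u_l)&(\#f,\code{u_1},\dots,\code{u_l})\\
\Box&(\#\m{hole})\\
C[f(u_1,\dots,\Box,\dots,u_l)]&(\#(f,j),\code{u_1},\dots,\code{C},\dots,\code{u_l})
\end{array}
\]
In the last line, $\Box$ and $\code{C}$ take the places of $u_j$ and $\code{u_j}$. For a term $u$ of sort $\tau$, put $\widehat u=\m{dec}_\tau(\code u)$ and $\langle C,u\rangle=\m{plug}_\tau(\code C;\widehat u)$. The sizes of these two terms do not depend on $u$ or $C$. Running the counter, and calculating $n-1$ after each step, gives the following conversions in $\xD$:
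\begin{gather}
\widehat z\conv z,\qquad\widehat c\conv c,\qquad
\widehat{f(u_1,\dots,u_l)}\conv f(\widehat{u_1},\dots,\widehat{u_l}),\label{eq:dec}\\
\langle\Box,u\rangle\conv\widehat u,\qquad
\langle C[f(u_1,\dots,\Box,\dots,u_l)],u_j\rangle\conv\m{plug}_\tau(\code C;f(\widehat{u_1},\dots,\widehat{u_l})).\label{eq:plug}
\end{gather}
The sizes of all terms in them are bounded in terms of $\xD$ alone.

\emph{Simulation.} Each of the following conversions in $\xE\cup\xD$ has its terms bounded in size by a constant that depends only on $\xE$, $\xD$ and $e$.
\begin{itemize}
\item By \eqref{eq:dec} and \eqref{eq:plug}, we have $\langle C,f(u_1,\dots,u_l)\rangle\conv\langle C[f(u_1,\dots,\Box,\dots,u_l)],u_j\rangle$. Concatenating conversions does not increase the bound, so $\langle\Box,C[u]\rangle\conv\langle C,u\rangle$ for contexts $C$ of any depth.
\item Consider a rule step between $C[\ell\sigma]$ and $C[r\sigma]$. Let $\sigma'$ agree with $\sigma$ on the logical variables, and map every other variable $y$ of $\ell,r$ to $\widehat{\sigma(y)}$. Using \eqref{eq:dec} at most once for each position of $\ell$ and $r$, we get $\widehat{\ell\sigma}\conv\ell\sigma'\leftrightarrow_\xE r\sigma'\conv\widehat{r\sigma}$. Hence $\langle C,\ell\sigma\rangle\conv\langle C,r\sigma\rangle$.
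\item For a calculation step, \eqref{eq:dec} likewise gives $\langle C,f(c_1,\dots,c_l)\rangle\conv\langle C,c_0\rangle$.
\item Using \eqref{eq:dec} once for each position of $s$, and then \eqref{eq:plug}, we get $s\rho\conv\langle\Box,s\rho\rangle$. The same holds for $t$.
\end{itemize}
Together they give a conversion from $s\rho$ to $t\rho$ whose terms have a size bound independent of $\rho$. These terms are built from $G$, the new symbols, values and $\vec z$. Lemma~\ref{lem:bounded} yields $\xE\cup\xD\vdash_2e$, and \textit{Define} gives $\xE\vdash_2e$.
\end{proof}

Now let $\xM$ be arbitrary. We define $\xM^+$ by adding the following \emph{new} sorts, with their values and equality symbols:
\begin{itemize}
\item a sort $\m{Idx}$, interpreted as a copy of $\mathbb{Z}$ with $+$, $-$ and $<$;
\item for each theory sort $\tau$ of $\xM$, a sort $\m{Arr}_\tau$ of the maps from $\mathbb{Z}$ to values of sort $\tau$ that are constant outside a finite set, with application $\m{get}_\tau\colon\m{Arr}_\tau\times\m{Idx}\to\tau$.
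\end{itemize}
The model $\xM^+$ depends on $\xM$ only.

\begin{theorem}[completeness]\label{thm:complete}
Let $\xE$ be a finite theory over an underlying model $\xM$, and let $e$ be any CE over its signature.
\begin{enumerate}
\item $\xE\cec e$ over $\xM$ if and only if $\xE\vdash_2e$ over $\xM^+$, with the new sorts as index sorts.
\item Suppose that one sort of $\xM$ is $\mathbb{Z}$ with at least $+$, $-$ and $<$, that all its other sorts are finite, and that $\xE$ is consistent. Then $\xE\cec e$ if and only if $\xE\vdash_2e$ over $\xM$ itself, with the integers as index sort.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Every new symbol takes arguments of new sorts only. We can therefore expand the $\xE$-algebra $\xT(\xF,\xV)/{\conv_\xE}$ to an $\xE$-algebra over $\xM^+$: interpret the new sorts and symbols as in $\xM^+$, replacing a result of an old sort by its class. This algebra shows that, over $\xM^+$, the theory $\xE$ separates the new sorts, and that old terms are convertible over $\xM^+$ only if they are convertible over $\xM$. Thus validity of $e$ is the same over both models, and Lemma~\ref{lem:sound} gives the if part.

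For the converse, take a support of $e$ over $\xM$ by Lemma~\ref{lem:support}. By the previous paragraph, it is also a support over $\xM^+$. Each of its theory sorts $\tau$ is old, and so is indexed by $v=\m{get}_\tau(w,i)$. Apply Lemma~\ref{lem:compress}.

2. The theory separates the integers, and all theory sorts are indexed. Apply Lemmas~\ref{lem:sound}, \ref{lem:support} and~\ref{lem:compress}.
\end{proof}

For a finite consistent theory, Theorem~\ref{thm:complete} and~\cite[Theorem~5.17]{ANS24} together show that derivability, validity and truth in all CE-algebras satisfying the theory coincide.

\begin{remark}
The completeness of $\CEC_2$ is relative to its side conditions. Our proof reduces validity to one reachability condition for a transition relation given by a quantifier-free constraint. It gives no method for checking that condition, and by Theorem~\ref{thm:dich} no effective method suffices over the integers. Over $(\mathbb{Z},+,-,\times,<)$, reachability is expressible by a first-order formula. So is termination of a call relation, since it is finitely branching. There, $\CEC_2$ is complete for finite consistent theories relative to the first-order theory of the model, in the sense of Cook~\cite{Coo78}.
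\end{remark}

\section{Related Work}
\label{sec:related}

The closest work is~\cite{ANS24}, from which we take the framework, the system $\CEC_0$, its soundness and the questions answered here. Viewing constrained rules as the set of their value instances is the transformation of Sch\"opf, Mitterwallner and Middeldorp~\cite{SMM24}, who also prove that local confluence of terminating systems is undecidable over linear integer arithmetic. Rewriting induction~\cite{FKN17,HK26,NNK26} addresses convertibility of ground instances, which differs from the validity studied here. Existential side conditions like that of \textit{Witness} occur in constrained rewriting~\cite{ANS26,NNK26}, and our schemes accumulate constraints much as the partial rewrite steps of~\cite{ANS26} do.

Theorem~\ref{thm:char} is a Herbrand-style compactness argument. Its finite disjunction of guards parallels the finite disjunction of answers in Maher's completeness theorem for constraint logic programs~\cite{Mah87}. Compactness of the background theory is also a hypothesis for the completeness of hierarchic superposition~\cite{BGW94,BW19}. Bergstra and Tiuryn~\cite{BTi} identified a compactness property that is necessary for complete logics of partial correctness.

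Lemmas~\ref{lem:enum} and~\ref{lem:rep} adapt to conversions the description of computations over a structure by effective infinite disjunctions, which goes back to Engeler~\cite{Eng67}; see also~\cite{TZ00}. Effective compactness is a weak form of recursive saturation, and an existential relative of the truth-table property of programs~\cite{Kfo83}. Specifying computable functions by equations with auxiliary symbols is classical~\cite{BT82}. Finally, Section~\ref{sec:cec2} follows Cook's idea of relative completeness~\cite{Coo78} and Harel's idea of extending a structure by arithmetic and sequence coding~\cite{Har79}.

\section{Conclusion}
\label{sec:concl}

We have characterized the CEs with satisfiable constraints that $\CEC_0$ derives, and shown that it is complete for all theories exactly over the models whose sorts are finite. For finite theories, effective compactness of the model decides between completeness of $\CEC_1$ and $\Pi^0_2$-hardness of validity. In both cases, iteration and recursive definitions give a sound and complete calculus with finite derivations, using auxiliary integers and arrays where needed.

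The derivations constructed for $\CEC_2$ rely on coding and are not meant for practical use. It would be interesting to see how far tools for integer transition systems can discharge the side conditions of \textit{Iterate} in derivations that arise in verification.

\end{document}
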